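# THE ELECTROMAGNETIC PART OF THE QCD PENGUIN IN EPSILON′/EPSILON

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We derive a sum rule for the electromagnetic $I=2$ matrix element of the QCD penguin $Q_6$, at leading order in the chiral and $1/N_C$ expansions. It cancels the QED scale and scheme dependence that $Q_6$ induces in the electroweak penguin and corrects the matching formula now in use. The standard model value of $\varepsilon'/\varepsilon$ is updated accordingly.

CP violation was discovered in neutral kaon decays in 1964 [1]. Its direct component was established much later, and the final results of NA48 and KTeV [2] lead to the world average

$$\mathrm{Re}\,\varepsilon'/\varepsilon=(16.6\pm2.3)\times10^{-4}.$$

Theory has not reached this precision. When Saleem et al. [3] reviewed the subject in 2002, the calculation of Pallante, Pich and Scimemi [4] gave $(17\pm9)\times10^{-4}$. Cirigliano, Gisbert, Pich and Rodríguez-Sánchez [5] have updated it to $(14\pm5)\times10^{-4}$. The RBC-UKQCD Collaboration [6] obtained $(21.7\pm8.4)\times10^{-4}$ in isospin-symmetric lattice QCD.

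Aebischer, Bobeth and Buras [7] added isospin breaking to the lattice matrix elements. Their result is

$$\varepsilon'/\varepsilon=\mathrm{Im}\lambda_t\,[\,19.69\times1.017\,(1-\Omega)-4.64\,],\qquad \mathrm{Im}\lambda_t=1.45\times10^{-4},\tag{1}$$

where the $I=2$ amplitude is renormalized at $\mu=3$ GeV in naive dimensional regularization (NDR). The octet value $\Omega=0.17$ of [5] gives $(17.4\pm6.1)\times10^{-4}$. The nonet value $\Omega=0.29$ of Buras and Gérard [8] gives $(13.9\pm5.2)\times10^{-4}$.

The authors of [7] stress that these numbers retain a scheme dependence of order $\alpha$. Photons mix $Q_6$ into the electroweak penguin $Q_8$, and the compensating matrix element of $Q_6$ is missing. Christ and Lundstrum [9] have recently argued that photons between 0.5 and 2 GeV are the ones that matter, and leave their contribution to a future lattice calculation.

The existing analytic treatments are incomplete. Ref. [8] keeps only the pion mass difference, which contributes $-0.058$ to $\Omega$. Refs. [5,10] also match the four-quark operators onto the chiral operators

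$$g_8F^4\,\mathrm{tr}(\lambda\,\partial_\mu U^\dagger\partial^\mu U)+e^2g_8g_{\rm ewk}F^6\,\mathrm{tr}(\lambda U^\dagger\hat eU),$$

with $\hat e=\mathrm{diag}(2/3,-1/3,-1/3)$ and $\lambda$ the $s$–$d$ flavour matrix. For $N_C\to\infty$ they find

$$e^2g_8g_{\rm ewk}=-\frac{\sigma^2}{F^6}\Big[3C_8+\frac{16}{3}C_6\,e^2(K_9-2K_{10})\Big].\tag{2}$$

Here $\sigma=-\langle\bar uu\rangle$, $F\simeq92$ MeV, the $C_i$ are Wilson coefficients and the $K_i$ are Urech's constants [11]. We shall see that (2) depends on the gauge and on the chiral scale, although its left-hand side cannot.

Three earlier works are close to ours. Moussallam [12] expressed $K_9$ and $K_{10}$ through flavour breaking in the vector and axial correlators, and we use his spurion method. Cirigliano, Donoghue and Golowich [13] studied the leading electromagnetic shift of the CP-conserving amplitude and found a cancellation at low photon momenta. Bijnens and Prades [14] included photon exchange in the chiral limit within a low-energy model.

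Let us now state the results. Let $t$ be the Euclidean momentum squared, and let $V_{ij}(t)$ and $A_{ij}(t)$ be $t$ times the spin-one correlators of the currents $\bar q_i\gamma_\mu q_j$ and $\bar q_i\gamma_\mu\gamma_5q_j$. At large $N_C$ and to first order in the quark masses,

$$V_{ij}=V+(m_i+m_j)V',\qquad A_{ij}=A+(m_i+m_j)A'.$$

They obey $V_{ij}(0)=0$, $A(0)=2F^2$ and $A'(0)=16L_5\sigma/F^2$. At large $t$, $V'\to-\sigma/t$ and $A'\to\sigma/t$ [15].

The first result is that, at order $e^2p^0$ and leading order in $1/N_C$, the NDR operator satisfies

$$\langle Q_6(\mu)\rangle_2^{\rm em}=-\frac{\alpha}{3\pi}\,\ell(\mu)\,\langle Q_8\rangle_2,\qquad
\ell(\mu)=\frac1{4\sigma}\int_0^{\Lambda^2}\!W(t)\,dt+\ln\frac{\mu^2}{\Lambda^2}-\frac16,\tag{3}$$

$$W=3A'-V'-3\,\frac{A'(0)}{A(0)}\,(A-V).\tag{4}$$

Here $\Lambda$ is any scale in the perturbative region, and terms of order $\alpha\alpha_s$ are neglected. Only two-point functions appear.

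The second result is that (2) must be corrected by

$$K_9-2K_{10}\ \longrightarrow\ K_9-2K_{10}+\frac{3}{128\pi^2}\Big[\xi\Big(\ln\frac{\mu^2}{\nu^2}+1\Big)+\frac12\Big],\tag{5}$$

where $\nu$ is the chiral scale and $\xi$ is the gauge parameter, equal to 1 in Feynman gauge. The added term contains no hadronic parameter.

We begin the derivation with the hard photons. Write

$$Q_6=\sum_qO_q,\qquad Q_8=\tfrac32\sum_qe_qO_q,\qquad O_q=(\bar s_\alpha d_\beta)_{V-A}(\bar q_\beta q_\alpha)_{V+A},$$

with $q=u,d,s$. Let $O_q^\Lambda$ be the operator when the photon momentum is restricted to $k^2<\Lambda^2$. This cutoff is gauge invariant, since the photon couples to a conserved current.

The excluded region can be computed at zero external momenta. In $d=4-2\eta$ dimensions each diagram is a multiple of

$$e^2\mu^{2\eta}\!\int_{k^2>\Lambda^2}\frac{d^dk}{(2\pi)^dk^4}=\frac{\alpha}{4\pi}\Big(\frac1{\bar\eta}+L+1\Big),\qquad L=\ln\frac{\mu^2}{\Lambda^2},\tag{6}$$

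where $1/\bar\eta$ is the pole removed in $\overline{\rm MS}$.

The vertex correction of each current cancels against the self-energies. The photon penguins vanish: the closed loop is proportional to $\sum e_q=0$, and the open loop has no vector part for massless quarks. Four diagrams remain, in which the photon joins the two currents, and their gauge terms cancel. The NDR projections are [16]

$$\gamma_\alpha\gamma_\beta\gamma_\mu P_L\otimes\gamma^\mu\gamma^\beta\gamma^\alpha P_R\to16(1-\eta),\qquad
\gamma_\alpha\gamma_\beta\gamma_\mu P_L\otimes\gamma^\alpha\gamma^\beta\gamma^\mu P_R\to4(1+\eta),$$

in units of $\gamma_\mu P_L\otimes\gamma^\mu P_R$. The first occurs twice, when the photon joins an incoming to an outgoing line. The second occurs twice with the opposite sign. The multiple of (6) is therefore

$$e_de_q\,\frac2d\,[16(1-\eta)-4(1+\eta)]=6e_de_q\Big(1-\frac76\eta\Big).$$

After subtraction,

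$$O_q(\mu)=O_q^\Lambda\Big[1+\frac{\alpha}{4\pi}\,6e_de_q\Big(L-\frac16\Big)\Big],\qquad
Q_6(\mu)=Q_6^\Lambda-\frac{\alpha}{3\pi}\Big(L-\frac16\Big)Q_8.\tag{7}$$

This step holds for any $N_C$ and does not use the chiral expansion.

We next treat the photons below $\Lambda$. Here the Fierz identity gives $O_q^\Lambda=-8(\bar s_Lq_R)(\bar q_Rd_L)$. The term without derivatives in the chiral Lagrangian is the expectation value of this operator in a vacuum of constant orientation $U$.

At leading order in $1/N_C$ the two densities factorize in QCD. The photon is then either absorbed by the density that emitted it or exchanged between the two. Both contributions are of the same order in $N_C$. However, the correlator of one density with one current is proportional to $k_\mu$, by Lorentz invariance. The exchange therefore vanishes in Landau gauge, which we adopt.

Rotate the right-handed quarks so that $U=1$. The photon then couples through $\bar q\gamma_\mu(v+a\gamma_5)q$, with

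$$v=\tfrac12(\tilde e+\hat e),\qquad a=\tfrac12(\tilde e-\hat e),\qquad \tilde e=U^\dagger\hat eU.$$

In the presence of a Hermitian mass matrix $m$, the electromagnetic energy density is

$$E=\frac{3\alpha}{8\pi}\int_0^{\Lambda^2}\!dt\,\Big\{\mathrm{tr}(v^2)V+\mathrm{tr}(a^2)A+2\,\mathrm{tr}(mv^2)V'+2\,\mathrm{tr}(ma^2)A'\Big\}.\tag{8}$$

The mass-independent part fixes the coupling in the strong Lagrangian $e^2ZF^4\,\mathrm{tr}(\hat e\tilde e)$:

$$e^2ZF^4=\frac{3\alpha}{16\pi}\int dt\,(A-V),\qquad M_{\pi^+}^2-M_{\pi^0}^2=2e^2ZF^2.\tag{9}$$

This is the sum rule of Das et al. [17].

The part linear in $m$ fixes the shift of the condensate. Write the matrix $\langle\bar q_Rq_L\rangle$ as $-\tfrac12\sigma(1+X+iY)$, with $X$ and $Y$ Hermitian and of order $\alpha$. The energy linear in $m$ is $-\sigma\,\mathrm{tr}[m(1+X)]$, so (8) gives

$$X=-\frac{3\alpha}{4\pi\sigma}\int_0^{\Lambda^2}\!dt\,(v^2V'+a^2A').$$

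The matrix $Y$ drops out of the product of the condensate with its adjoint. Since $\mathrm{tr}\,\lambda=0$, we obtain

$$Q_6^\Lambda\to-4\sigma^2\,\mathrm{tr}(\lambda X),\qquad Q_8\to-3\sigma^2\,\mathrm{tr}(\lambda\tilde e).\tag{10}$$

The traces follow from $\tilde e^2=\tilde e/3+2/9$, $\{\lambda,\hat e\}=-2\lambda/3$ and $\mathrm{tr}(\lambda\hat e^2)=0$:

$$\mathrm{tr}(\lambda v^2)=-\tfrac1{12}\mathrm{tr}(\lambda\tilde e),\qquad \mathrm{tr}(\lambda a^2)=\tfrac14\mathrm{tr}(\lambda\tilde e).\tag{11}$$

Hence $Q_6^\Lambda$ contributes

$$e^2g_8g_{\rm ewk}F^6=\frac{\alpha\sigma}{4\pi}\int_0^{\Lambda^2}\!dt\,(3A'-V').$$

At order $e^2p^0$ both $K\to\pi\pi$ amplitudes depend only on $e^2g_8(g_{\rm ewk}+2Z)$; see Eq. (19) of [5]. For $Q_6$ the octet coupling is $g_8=-16L_5\sigma^2/F^6=-A'(0)\sigma/F^4$. Using (9),

$$2e^2Zg_8F^6=-\frac{\alpha\sigma}{4\pi}\;3\,\frac{A'(0)}{A(0)}\int dt\,(A-V).$$

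The two terms add up to $(\alpha\sigma/4\pi)\int W\,dt$. The corresponding quantity for $Q_8$ is $-3\sigma^2$. Taking the ratio and adding (7) gives (3).

The sum rule passes three checks.

1. At large $t$, $W\to4\sigma/t$. The cutoff therefore cancels between the hard and soft parts, which were computed independently.

2. The known QED mixing is $dC_8/d\ln\mu=(\alpha/4\pi)(8/3)C_6$ [16]. It cancels in $C_8-(\alpha/3\pi)\ell\,C_6$. A different projection of the Dirac structures changes the constant in (7), and changes $C_8$ by the opposite finite counterterm.

3. We have $W(0)=0$, in line with the cancellation found in [13]. The softest photons contribute to the pion mass difference, but the weak vertex cancels their effect. Keeping only the mass difference, as in [8], retains one side of this cancellation.

To derive (5) we express the same result through the $K_i$. Their definition [11,12] gives the local contribution

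$$X=8e^2\big[(K_9+K_{10})v^2+(K_9-K_{10})a^2\big],$$

and (10) and (11) then reproduce (2). Thus (2) is the product of two separately renormalized densities. It differs from $Q_6$ in two ways.

The first difference is the gauge. Outside Landau gauge, (8) also contains the longitudinal axial correlator, which the Ward identity fixes to be $2\sigma(m_i+m_j)/t$. This adds

$$-2\xi e^2a^2\int\frac{d^dk}{(2\pi)^dk^4}$$

to $X$, both in QCD and in the chiral theory. In QCD one subtracts $1/\bar\eta$ at the scale $\mu$. In the chiral theory one subtracts $1/\bar\eta+1$ at the scale $\nu$. The difference is absorbed in the constants. So $K_9+K_{10}$ is gauge independent, while

$$(K_9-K_{10})_\xi=(K_9-K_{10})_{\xi=0}-\frac{\xi}{64\pi^2}\Big(\ln\frac{\mu^2}{\nu^2}+1\Big).$$

For $\xi=1$ this agrees with the large-$N_C$ part of the $\nu$ dependence in [11]. Since $K_9-2K_{10}=\tfrac32(K_9-K_{10})-\tfrac12(K_9+K_{10})$, the term proportional to $\xi$ in (5) restores the Landau-gauge value. It represents the photon exchange omitted in (2).

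The second difference is the subtraction scheme. For a single density in Landau gauge, the multiple of (6) is $(d-1)e_ie_j$ from the vertex and $\tfrac12[1-(2-d)^2/d](e_i^2+e_j^2)$ from the self-energies. Therefore

$$(\bar q_iq_j)(\mu)=(\bar q_iq_j)^\Lambda\Big\{1+\frac{\alpha}{4\pi}\Big[3e_ie_j\Big(L+\frac13\Big)+\frac34(e_i^2+e_j^2)\Big]\Big\}.$$

Comparison with (7) shows that $O_q(\mu)$ exceeds the product of two such densities by $-(\alpha/4\pi)\tfrac32(e_d+e_q)^2O_q$. Because $e_q^2=e_q/3+2/9$, the sum over $q$ is $(\alpha/12\pi)Q_8$ plus a multiple of $Q_6$, which has no $I=2$ matrix element at this order. Inserted in (2), this is the last term of (5), and the derivation is complete.

Let us now see what these results imply for $\varepsilon'/\varepsilon$. Eq. (3) shifts the CP-odd coefficient $y_8$ by $-(\alpha/3\pi)\ell\,y_6$. In [7], $Q_8$ contributes $(0.70-6.91)\,\mathrm{Im}\lambda_t$ through the $I=0$ and $I=2$ amplitudes. The coefficients given there correspond to $y_8=6.7\times10^{-4}$ at 3 GeV. They give $y_6=-0.083$ at 1.3 GeV and $-0.055$ at 4 GeV, from which we interpolate $y_6=-0.059$ at 3 GeV. Hence

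$$\delta(\varepsilon'/\varepsilon)=-0.62\times10^{-4}\;\ell(3\ \mathrm{GeV}).\tag{12}$$

The octet value of $\Omega$ already contains (2), evaluated with $\xi=1$, $\mu\simeq1$ GeV and $\nu\simeq0.77$ GeV. At these scales the term added in (5) is $4.8\times10^{-3}$, as large as the $K_i$ themselves. It changes $\ell$ by $-(64\pi^2/3)(4.8\times10^{-3})=-1.01$. Running to 3 GeV adds $\ln9=2.20$. The missing part of $\ell$ is thus 1.19, whatever values of $K_9$ and $K_{10}$ are used, and

$$\mathrm{Re}\,\varepsilon'/\varepsilon=(16.7\pm6.1\pm1.1)\times10^{-4}\qquad\text{(octet)}.\tag{13}$$

The first error is that of [7].

The second error comes from repeating the calculation with the 1 GeV coefficients of [7], which gives $17.8\times10^{-4}$. Their tabulated results show less variation between 1 and 3 GeV than the QED mixing would suggest. We have not traced the reason. The difference is 11% of the $Q_8$ term, within the charm-scale uncertainty of up to 14% that they quote for $\mathrm{Im}A_2$.

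The nonet analysis has no $K_i$ term, so it requires the whole integral in (3). For this we can only give a model estimate. Let $\delta$ denote the $us$ channel minus the $ud$ channel, and set

$$\Delta=\sigma(m_s-m_d)=F^2(M_K^2-M_\pi^2)=1.93\times10^{-3}\ \mathrm{GeV}^4.$$

Write $\delta V=\int ds\,\delta\rho_V\,t/(t+s)$, and likewise for $\delta A$. The large-$t$ behaviour requires

$$\int\delta\rho_{V,A}\,ds=0,\qquad\int s\,\delta\rho_{V,A}\,ds=\pm\Delta.$$

For large $\Lambda$ the integral over $t$ then becomes $J=\int ds\,\delta\rho\;s\ln(s/\Lambda^2)$.

In each channel we take one narrow resonance, of mass $M$ and decay constant $f$, and a continuum above $s_0$. The axial channel also has a pole at $s=0$, whose residue changes by $p=\delta A(0)$. We use $p=0.0058\pm0.0015$ GeV$^2$, which spans the values given by $L_5=1.2\times10^{-3}$ and by the physical $F_K/F_\pi$. The two conditions fix $\delta f^2$ and the shift of $s_0$. In GeV units, with $\Lambda=1$ in the logarithm and $p=0$ in the vector channel,

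$$J=\delta f^2M^2\ln M^2+f^2\delta M^2(1+\ln M^2)-(\delta f^2+p)\,s_0\ln s_0.$$

| Channel | $f^2$ | $M^2$ | $\delta M^2$ | $s_0$ | $\delta f^2$ | $J$ |
|---|---|---|---|---|---|---|
| $\rho$, $K^*$ | 0.044 | 0.60 | 0.20 | 1.5 | 0.0076 | $-0.0027$ |
| $a_1$, $K_1$ | 0.043 | 1.5 | 0.27 | 2.2 | 0.0011 | $0.0050$ |

The measured pion mass difference and (9) give $\int dt\,(A-V)/A(0)=0.724$ GeV$^2$. Thus

$$\ell(\mu)=\ln\frac{\mu^2}{\mathrm{GeV}^2}+\frac{3J_A-J_V-3(0.724)p}{4\Delta}-\frac16=\ln\frac{\mu^2}{\mathrm{GeV}^2}+0.5\pm1.0.$$

The range of $p$ accounts for $\pm0.6$. The rest of the error is our judgement of the model dependence.

At 3 GeV we have $\ell=2.7\pm1.0$, and (12) gives a shift of $-(1.7\pm0.6)\times10^{-4}$. This is equivalent to an electromagnetic contribution of $+0.06\pm0.02$ to $\Omega$, opposite in sign to that of [8]. The purely strong nonet value $\Omega=0.35$ [8] gives $12.15\times10^{-4}$ in (1), so that

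$$\mathrm{Re}\,\varepsilon'/\varepsilon=(10.5\pm5.2\pm1.3)\times10^{-4}\qquad\text{(nonet)}.\tag{14}$$

The first error is again that of [7]. The second combines the error of $\ell$ with the scale variation above. As a check, the same estimate with the strong octet value $\Omega=0.159$ [5] gives $16.0\times10^{-4}$, close to (13).

Some electromagnetic terms remain outside this calculation. Terms of order $e^2p^2$ are taken unchanged from [5] in (13), and are neglected in (14), as they are in [8]. The operators $Q_3$, $Q_4$ and $Q_5$ do not mix into $Q_8$ at one loop. The largest of their logarithms, from $Q_4\to Q_7$, is about 13% of the one in (3).

The leading electromagnetic matrix element of $Q_6$ is now given by a gauge-independent formula with the correct scale and scheme dependence. It lowers the octet prediction by $0.7\times10^{-4}$ and, with our estimate of the integral, the nonet prediction by $3.4\times10^{-4}$. Both remain compatible with experiment. We have not reduced the total uncertainty, which is still dominated by the lattice value of $\langle Q_6\rangle_0$ and by strong isospin breaking. The model estimate of $\ell$ could be replaced by a lattice determination of the two-point functions in (4), with no two-pion state and no four-quark operator.
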